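\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hig}{\operatorname{Hig}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\title[A switching proof of the Kassabov--Kuperberg--Riley theorem]{Sofic quotients of Higman-type groups without tilings: a switching proof of the Kassabov--Kuperberg--Riley theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassabov, Kuperberg and Riley characterized, in terms of almost conjugating permutations, when a group $G$ embeds in a sofic quotient of the Higman-type group $\Hig_k(G,\phi)$. The hard part of their theorem rests on the uniqueness of sofic approximations of amenable groups, and through it on Ornstein--Weiss quasi-tilings. We give a short self-contained proof that uses no tiling. We conjugate two approximations to be as close as possible, swap two random copies of one F\o lner set, and compute an expectation. The same argument gives explicit bounds for their permutations of $\Z/n\Z$ of bounded order that behave locally like exponentials.
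\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be the normalized Hamming distance on $\Sym(n)$. It is a bi-invariant metric. For a finite subset $S$ of a group $G$, an \emph{$(S,\delta,n)$-approximation} is a map $\psi\colon G\to\Sym(n)$, $g\mapsto\psi_g$, such that
\[
d(\psi_g\psi_h,\psi_{gh})<\delta\quad(g,h,gh\in S),\qquad
d(\psi_g,\id)>1-\delta\quad(g\in S\setminus\{1\}).
\]
The group is \emph{sofic} if such maps exist for all $S$ and all $\delta>0$. It is \emph{amenable} if for all finite $S$ and all $\eta>0$ there is a nonempty finite $F\subseteq G$ with
\begin{equation}\label{folner}
|sF\setminus F|=|F\setminus sF|\le\eta|F|\qquad(s\in S).
\end{equation}
Given an isomorphism $\phi\colon B\to A$ between subgroups of $G$ and an integer $k\ge1$, put
\[
\Hig_k(G,\phi)=\langle G,t\mid t^k=1,\ t^{-1}bt=\phi(b)\ \ (b\in B)\rangle .
\]
Call $f\in\Sym(n)$ an \emph{$(S,\ep)$-conjugator} for $\psi$ if $f^k=\id$ and
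\[
d(\psi_bf,\,f\psi_{\phi(b)})<\ep\qquad\text{for all $b\in B\cap S$ with $\phi(b)\in S$.}
\]
The main theorem of Kassabov, Kuperberg and Riley is the following.

\begin{theorem}[{\cite[Theorem 1.5, in its precise form Theorem 5.1]{KKR}}]\label{main}
For every $G$, $\phi$ and $k\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Hig_k(G,\phi)$ has a sofic quotient $Q$ such that the natural map $G\to Q$ is injective.
\item[(ii)] For all finite $S\subseteq G$ and all $\delta,\ep>0$, some $(S,\delta,n)$-approximation of $G$ has an $(S,\ep)$-conjugator.
\end{enumerate}
If $G$ is amenable, they are also equivalent to:
\begin{enumerate}
\item[(iii)] For all finite $S\subseteq G$ and all $\ep>0$, there are a finite $S'\supseteq S$, a $\delta>0$ and an integer $N$ such that every $(S',\delta,n)$-approximation of $G$ with $n>N$ has an $(S,\ep)$-conjugator.
\end{enumerate}
\end{theorem}

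\subsection*{Previous proofs}
The difficult implication is (ii)$\Rightarrow$(iii). In \cite{KKR} it is deduced from a quoted result: any two sufficiently good approximations of an amenable group on the same large set are almost conjugate. This uniqueness theorem is due to Elek and Szab\'o \cite{ES11}. I know of two routes to it.

The first uses Ornstein--Weiss quasi-tilings \cite{OW}. Elek and Szab\'o apply a quasi-tiling theorem twice, with a compactness argument in between. The finitary form used in \cite{KKR} is due to Helfgott and Juschenko \cite[Lemma 4 and Proposition 5]{HJ}, who build on Kerr and Li \cite{KL}. They use about $\ep^{-1}\log\ep^{-1}$ nested F\o lner sets, and control the proportion of points covered at each scale.

The second route proves that the approximations are hyperfinite and applies the Newman--Sohler theorem \cite{NS}; see \cite{Elek} and \cite{BLT}.

Both routes cut the two approximations into bounded pieces, arrange that each type of piece is about equally frequent in both, and match the pieces.

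\subsection*{What is new}
Lemma~\ref{switch} replaces all three of these steps by one local move and a first-moment computation. It uses a single, arbitrary F\o lner set. It needs no covering lemma, induction on scales, hyperfiniteness, concentration or compactness. To my knowledge this proof of uniqueness is new. Sections~\ref{sec:switch} and~\ref{sec:main} use it to prove Theorem~\ref{main} in full from the definitions. The implications other than (ii)$\Rightarrow$(iii) use standard arguments. In (ii)$\Rightarrow$(i), the universal property of a presentation replaces the word estimates of \cite[Lemma 5.2]{KKR}.

The lemma is quantitative, and in Section~\ref{sec:exp} it gives the main application of \cite{KKR} directly, with constants.

\begin{theorem}\label{exp}
Let $k,L,m,n$ be integers with $k\ge3$, $2\le L\le|m|$, $n\ge|m|^{6kL}$ and $\gcd(m,n)=1$. Then there is $f\in\Sym(\Z/n\Z)$ with $f^k=\id$ such that $f(x+1)=mf(x)$ for all but at most $9n/\sqrt L$ values of $x$.

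In particular, let $0<\ep<1$ and $C=6k\lceil81/\ep^2\rceil$, and let $m,n$ be coprime. There is such an $f$ with at most $\ep n$ exceptions in each of the following cases:
\begin{enumerate}
\item[(a)] $|m|>C$ and $n>|m|^C$;
\item[(b)] $n>\exp(\exp C)$ and $\ln\ln n<m<\ln n$.
\end{enumerate}
\end{theorem}

With unspecified constants, (a) is proved in \cite[\S6.4]{KKR} and (b) is \cite[Theorem 1.3]{KKR}. The authors remark that they do not know the dependence on $\ep$. For $k=4$, fixed $m>2$ and large $n$, such permutations also exist by work of Glebsky and of Helfgott and Juschenko; see \cite{HJ} and \cite[Theorem 1.4]{KKR}. Theorem~\ref{exp} gives nothing for $m=2$, the case relevant to Higman's original group.

For completeness, Section~\ref{sec:solv} gives a short proof of the remaining principal result of \cite{KKR}, on residual solvability. That section is independent of the others, and its method is classical.

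\section{The switching lemma}\label{sec:switch}

Fix nonempty finite sets $S,F\subseteq G$ and $\eta>0$ satisfying \eqref{folner}. Let $\alpha\colon G\to\Sym(n)$ be any map. Call a point $x$ \emph{good} for $\alpha$ if
\begin{itemize}
\item the points $\alpha_gx$ for $g\in F$ are distinct, and
\item $\alpha_s\alpha_gx=\alpha_{sg}x$ whenever $s\in S$ and $g,sg\in F$.
\end{itemize}
Otherwise call $x$ \emph{bad}.

\begin{lemma}\label{switch}
Suppose that $\alpha,\beta\colon G\to\Sym(n)$ each have at most $2\eta n$ bad points, and that $n\ge|F|^2/\eta$. Then some $\tau\in\Sym(n)$ satisfies
\[
\sum_{s\in S}d(\alpha_s,\tau\beta_s\tau^{-1})^2\le9\eta|S|.
\]
\end{lemma}

The idea is to swap an $\alpha$-copy of $F$ with a $\beta$-copy. Away from the boundary of $F$, this moves the disagreements in the first copy onto the second. Whenever two disagreements land on the same point, we save one.

\begin{proof}
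Let $D_s=\{z:\alpha_sz\ne\beta_sz\}$. Conjugating $\beta$ preserves the hypotheses, so we may assume that no conjugate of $\beta$ has a smaller value of $\sum_{s\in S}|D_s|$. We show that $\tau=\id$ then works.

Choose points $x,y$ independently and uniformly at random, and put
\[
x_g=\alpha_gx,\qquad y_g=\beta_gy,\qquad c_s=\#\{g\in F: x_g\in D_s\text{ and }y_g\in D_s\}.
\]
For any $g,h$ the points $x_g,y_h$ are independent and uniform. Hence
\begin{equation}\label{mean}
\mathbb E\,c_s=|F|\,d(\alpha_s,\beta_s)^2 .
\end{equation}
Call $(x,y)$ \emph{admissible} if $x$ is good for $\alpha$, $y$ is good for $\beta$, and $x_g\ne y_h$ for all $g,h\in F$. This fails with probability at most $2\eta+2\eta+|F|^2/n\le5\eta$.

Suppose $(x,y)$ is admissible. Let $\sigma$ be the product of the disjoint transpositions $(x_g\ y_g)$ for $g\in F$, and let $D_s'=\{z:\alpha_sz\ne\sigma\beta_s\sigma z\}$. We claim that
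\begin{equation}\label{gain}
|D_s'|\le|D_s|-c_s+4\eta|F|\qquad(s\in S).
\end{equation}
To see this, we count the points of $D_s'$ in three regions.

\emph{Pairs $\{x_g,y_g\}$ with $g\in F$ and $sg\in F$.} Here $x_g\notin D'_s$, because
\[
\sigma\beta_s\sigma x_g=\sigma y_{sg}=x_{sg}=\alpha_sx_g .
\]
If the pair does not meet $D_s$, then also $y_g\notin D_s'$, because
\[
\sigma\beta_s\sigma y_g=\sigma\beta_sx_g=\sigma\alpha_sx_g=y_{sg}=\beta_sy_g=\alpha_sy_g .
\]
So this region contains at most $p$ points of $D'_s$, where $p$ is the number of $g\in F$ for which $\{x_g,y_g\}$ meets $D_s$.

\emph{Pairs with $g\in F$ and $sg\notin F$.} By \eqref{folner}, these contain at most $2\eta|F|$ points in all.

\emph{Points $z$ outside all the pairs.} The pairs contain exactly $p+c_s$ points of $D_s$, so this region contains $|D_s|-p-c_s$ of them. Suppose that $z\in D_s'\setminus D_s$. Then $\sigma$ moves the point $\alpha_sz=\beta_sz$, so this point is $x_h$ or $y_h$ for some $h\in F$. If $h=sg$ with $g\in F$, then $\alpha_sz=\alpha_sx_g$ or $\beta_sz=\beta_sy_g$, which would put $z$ in a pair. Thus $h\in F\setminus sF$, and there are at most $2\eta|F|$ such $z$.

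Adding the three counts gives \eqref{gain}. By minimality, $\sum_sc_s\le4\eta|S||F|$ for every admissible $(x,y)$. For all other $(x,y)$ we have $\sum_sc_s\le|S||F|$. Therefore $\mathbb E\sum_sc_s\le9\eta|S||F|$, and \eqref{mean} finishes the proof.
\end{proof}

By the usual padding argument, the lemma moves a permutation of finite order from one model to any much larger one.

\begin{corollary}\label{transfer}
Suppose that $\alpha\colon G\to\Sym(n)$ and $\theta\colon G\to\Sym(r)$ each have a proportion at most $\eta$ of bad points, and that $n\ge\max(|F|^2,r)/\eta$. For every $f_0\in\Sym(r)$ with $f_0^k=\id$ there is $f\in\Sym(n)$ with $f^k=\id$ and
\[
d(\alpha_bf,f\alpha_a)\le d(\theta_bf_0,f_0\theta_a)+6\sqrt{\eta|S|}\qquad(a,b\in S).
\]
\end{corollary}

\begin{proof}
Let $(\beta,f)$ consist of $\lfloor n/r\rfloor$ disjoint copies of $(\theta,f_0)$, extended by the identity on the remaining points, of which there are fewer than $r\le\eta n$. Then $\beta$ has at most $2\eta n$ bad points, $f^k=\id$, and $d(\beta_bf,f\beta_a)\le d(\theta_bf_0,f_0\theta_a)$. Conjugate both $\beta$ and $f$ by the $\tau$ of Lemma~\ref{switch}. Now $d(\alpha_s,\beta_s)\le3\sqrt{\eta|S|}$ for all $s\in S$, and the triangle inequality applies.
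\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection*{(ii)$\Rightarrow$(iii), for amenable $G$}
We may assume $S\neq\emptyset$. Choose $\eta>0$ with $\eta+6\sqrt{\eta|S|}<\ep$, and then $F$ satisfying \eqref{folner}. Put
\[
S'=S\cup F\cup F^{-1}F,\qquad\delta=\frac{\eta}{|F|^2+|S||F|}.
\]
Every $(S',\delta,n)$-approximation $\psi$, for any $n$, has a proportion at most $\eta$ of bad points. Indeed, if $\psi_gx=\psi_hx$ for distinct $g,h\in F$, then either $\psi_{g^{-1}h}x=x$ or $\psi_g\psi_{g^{-1}h}x\ne\psi_hx$. This excludes a proportion at most $2\delta$ for each unordered pair $\{g,h\}$. The second condition for goodness excludes a proportion at most $|S||F|\delta$.

By (ii), fix an $(S',\delta,r)$-approximation $\theta$ with an $(S',\eta)$-conjugator $f_0$. Corollary~\ref{transfer} gives (iii) for any $N\ge\max(|F|^2,r)/\eta$.

\subsection*{(iii)$\Rightarrow$(ii), for amenable $G$}
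It suffices to find $(S',\gamma,n)$-approximations with $n$ arbitrarily large, for any given $S'$ and $\gamma>0$. Take $F$ with $|sF\setminus F|<\gamma|F|/2$ for all $s\in S'$. Extend each partial map $x\mapsto gx$ of $F$ to a permutation of $F$, and take many disjoint copies.

\subsection*{(i)$\Rightarrow$(ii)}
Regard $G$ as a subgroup of $Q$, and write $t$ also for its image in $Q$. Let $\psi$ be an $(S\cup St\cup\langle t\rangle,\gamma,n)$-approximation of $Q$, where $\gamma=\min(\delta,\ep/(2k+2))$. Put $u=\psi_t$. We have $d(\psi_1,\id)=d(\psi_1\psi_1,\psi_1)<\gamma$, and by induction $d(u^j,\psi_{t^j})\le(j-1)\gamma$ for $j\ge1$. So $d(u^k,\id)<k\gamma$.

Let $f$ agree with $u$ on the $u$-invariant set of fixed points of $u^k$, and let $f$ be the identity elsewhere. Then $f^k=\id$ and $d(f,u)<k\gamma$. If $b,\phi(b)\in S$, then $\psi_bu$ and $u\psi_{\phi(b)}$ are both within $\gamma$ of $\psi_{bt}=\psi_{t\phi(b)}$. Hence $d(\psi_bf,f\psi_{\phi(b)})<(2k+2)\gamma\le\ep$, and $\psi|_G$ and $f$ are as required.

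\subsection*{(ii)$\Rightarrow$(i)}
For each pair $i=(S,\delta)$ choose an $(S,\delta,n_i)$-approximation $\psi^i$ with an $(S,\delta)$-conjugator $f_i$. Direct the pairs by increasing $S$ and decreasing $\delta$, and let $\mathcal U$ be an ultrafilter containing all tails. Form the metric ultraproduct
\[
\Sigma=\prod_i\Sym(n_i)\Big/\Big\{(u_i):\lim_{\mathcal U}d(u_i,\id)=0\Big\}.
\]
Then $\Psi(g)=[(\psi^i_g)]$ is an injective homomorphism $G\to\Sigma$. The element $f=[(f_i)]$ satisfies $f^k=1$ and $f^{-1}\Psi(b)f=\Psi(\phi(b))$ for all $b\in B$. These are the defining relations of $\Hig_k(G,\phi)$, so $\Psi$ extends to that group by $t\mapsto f$. Let $Q$ be the image.

Like every subgroup of $\Sigma$, the group $Q$ is sofic \cite{ES05}. We recall the reason. Lift the inclusion $Q\le\Sigma$ to maps $\chi^i\colon Q\to\Sym(n_i)$. Given a finite $S\subseteq Q$ and $\delta>0$, pick $c\in(0,1)$ below $\lim_{\mathcal U}d(\chi^i_g,\id)$ for all $g\in S\setminus\{1\}$, and an integer $p\geq 1$ with $(1-c)^p<\delta$. For some $i$, these distances exceed $c$ and the errors of multiplication on $S$ are below $\delta/p$. Letting $\chi^i$ act diagonally on $p$-tuples turns each distance $\lambda$ into $1-(1-\lambda)^p$, which is at most $p\lambda$. This gives an $(S,\delta,n_i^p)$-approximation. \qed

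\begin{remark}
Lemma~\ref{switch} and the count of bad points in (ii)$\Rightarrow$(iii) also prove the uniqueness theorem itself, in the form of \cite[Proposition 5]{HJ}.
\end{remark}

\section{Proof of Theorem \ref{exp}}\label{sec:exp}

Let $G=\Z\wr\Z$, realized as the group of maps $x\mapsto T^jx+P$ of the ring $\Z[T^{\pm1}]$, where $j\in\Z$ and $P\in\Z[T^{\pm1}]$. Let $S=\{a,b\}$, where $a(x)=x+1$ and $b(x)=Tx$. For $q$ coprime to $m$, substituting $T=m$ gives an action $\alpha^q$ of $G$ on $\Z/q\Z$. Put $M=|m|$ and $\eta=1/L$.

\subsection*{The F\o lner set}
Let $F$ consist of the $L^{L+1}$ maps
\[
x\mapsto T^{-j}(x+P),\qquad P=\sum_{i=0}^{L-1}c_iT^i,\qquad j,c_0,\dots,c_{L-1}\in\{0,\dots,L-1\}.
\]
Left multiplication by $a$ increases $c_j$ by one, and left multiplication by $b$ decreases $j$ by one. So \eqref{folner} holds.

\subsection*{Bad points}
Since $\alpha^q$ is an action, a point is bad only if two distinct elements of $F$ agree there. Let these have parameters $(j,P)$ and $(j',P')$, and suppose $q\ge M^{3L+3}$.

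If $j=j'$, then $P-P'$ is a nonzero polynomial of degree less than $L$ whose coefficients are less than $M$ in absolute value. So $0<|P(m)-P'(m)|<M^L\le q$, and the two elements agree nowhere.

If $j\ne j'$, they agree on the solutions of a congruence $(m^{|j-j'|}-1)x\equiv c\pmod q$. The coefficient is a nonzero integer of absolute value at most $M^L$, so there are at most $M^L$ solutions.

Thus $\alpha^q$ has at most $|F|^2M^L\le M^{3L+2}\le\eta q$ bad points.

\subsection*{An exact model}
The following action is modelled on the homomorphism in \cite[Proposition 4.6]{KKR}. Take $q=M^{5L}-1$, which is coprime to $m$ and at least $M^{3L+3}$. Let the element $x\mapsto T^jx+P$ of $G$ act on $(\Z/q\Z)^k$ by
\[
x_1\mapsto m^jx_1+P(m),\qquad x_2\mapsto x_2+j,\qquad x_k\mapsto m^{P(1)}x_k,
\]
leaving any other coordinates fixed. This defines an action $\theta$, because $k\ge3$ and both $j$ and $P(1)$ are homomorphisms $G\to\Z$. A point is good for $\theta$ if its first coordinate is good for $\alpha^q$. So the proportion of bad points is at most $\eta$.

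The cyclic shift $f_0(x_1,\dots,x_k)=(x_k,x_1,\dots,x_{k-1})$ satisfies $f_0^k=\id$. It also satisfies $\theta_bf_0=f_0\theta_a$, since both sides send $(x_1,\dots,x_k)$ to $(mx_k,\,x_1+1,\,x_2,\dots,x_{k-1})$.

\subsection*{Conclusion}
Since $n\ge M^{6kL}$, we have $n\ge M^{3L+3}\ge|F|^2/\eta$ and $n\ge q^k/\eta$. Corollary~\ref{transfer}, applied to $\alpha^n$ and $\theta$, gives $f$ with $f^k=\id$ and
\[
d(\alpha^n_bf,f\alpha^n_a)\le6\sqrt{2/L}<9/\sqrt L .
\]
The left side is the proportion of $x$ with $mf(x)\ne f(x+1)$.

Taking $L=\lceil81/\ep^2\rceil$ gives (a). In case (b), put $v=\ln\ln n>C$. Then $m>C$ and $m^C<e^{Cv}<e^{v^2}<e^{e^v}=n$, so (a) applies. \qed

\section{Residual solvability}\label{sec:solv}

Let $G_1,\dots,G_k$ be copies of $G$, with copies $A_i,B_i\le G_i$ of $A,B$. Let $\overline{\Hig}_k(G,\phi)$ be their free product modulo the identifications $B_i=A_{i+1}$ given by $\phi$, with indices mod $k$. Its semidirect product with the cyclic shift of the indices is $\Hig_k(G,\phi)$.

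\begin{theorem}[{\cite[Theorem 1.1]{KKR}}]\label{solv}
Suppose that $G$ is residually solvable, and that a homomorphism $(\pi_A,\pi_B)\colon G\to A\times B$ sends each $a\in A$ to $(a,1)$ and each $b\in B$ to $(1,b)$. Then $\overline{\Hig}_k(G,\phi)$ and $\Hig_k(G,\phi)$ are residually solvable for all $k\ge4$.
\end{theorem}

We use the same splitting as \cite{KKR}. The next lemma is \cite[Corollary 4.3]{KKR}, the solvable analogue of a theorem of Boler and Evans \cite{BE}. We prove it by Baumslag's method of compatible quotients \cite{Bau}. Besides the normal form theorem for amalgams, we use two textbook facts \cite{LS}. A subgroup of an amalgam that meets all conjugates of the factors trivially is free. The derived series of a free group has trivial intersection.

\begin{lemma}\label{retract}
If $R$ is a retract of each of the residually solvable groups $U$ and $V$, then $H=U*_RV$ is residually solvable.
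\end{lemma}

\begin{proof}
The two retractions combine to a retraction $\rho\colon H\to R$, so nontrivial elements of $R$ survive in solvable quotients of $H$. Any $w\in H\setminus R$ is a product $w_1\cdots w_l$ of elements taken alternately from $U\setminus R$ and $V\setminus R$. Choose $j$ so that each $w_i\rho(w_i)^{-1}$ survives in $\bar U=U/U^{(j)}$ or $\bar V=V/V^{(j)}$, as appropriate. These groups have the common retract $\bar R=R/R^{(j)}$. The image of $w_i$ is moved by the retraction, so it lies outside $\bar R$. Hence $w$ survives in $\bar H=\bar U*_{\bar R}\bar V$.

The group $\bar H$ retracts onto both factors. The resulting map $\bar H\to\bar U\times\bar V$ is injective on each factor, so its kernel is free. This kernel contains $\bar H^{(j)}$, so $\bar H$ is residually solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solv}]
Let $K_l$ be the chain of copies $G_1,\dots,G_l$, amalgamated by $B_i=A_{i+1}$ for $i<l$. Applying $\pi_B$ on $G_l$ and killing the other copies retracts $K_l$ onto $B_l$. Also $\pi_A$ retracts $G_{l+1}$ onto $A_{l+1}$. By Lemma~\ref{retract} and induction, every $K_l$ is residually solvable.

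For $l\ge2$, apply $\pi_A$ on $G_1$ and $\pi_B$ on $G_l$, and kill the other copies. Each amalgamated subgroup is killed from both sides, so this defines a left inverse to the natural map $A_1*B_l\to K_l$. Thus $A*B$ is a retract of $K_l$.

By its presentation, $\overline{\Hig}_k(G,\phi)=K_2*_{A*B}K_{k-2}$, where the identification interchanges the two free factors by $\phi^{\pm1}$. By Lemma~\ref{retract} this group is residually solvable. It contains the derived subgroup of $\Hig_k(G,\phi)$, which is therefore residually solvable too.
\end{proof}

\end{document}
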